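\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ov}[2]{\langle#1|#2\rangle}
\newcommand{\me}[3]{\langle#1|#2|#3\rangle}
\newcommand{\Ham}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Quantum Quenches, Weak Disorder and the Absence of Localization in Quasi-Particle Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that arbitrarily weak disorder delocalizes the eigenstates of the anisotropic Heisenberg chain in the space of its quasi-particles. We consider $L$ spins with random fields or random $zz$ couplings of strength $\Delta$. With probability exponentially close to one, every eigenstate away from a single energy density has small weight on every set of $\exp(\Delta^{2+o(1)}L)$ Bethe states. The localized regime seen numerically by Canovi {\it et al.} therefore disappears in the thermodynamic limit. The resulting finite-size threshold $L^{-1/2+o(1)}$ cannot be lowered for this class of eigenstates. For generic nearest-neighbor disorder we show that the inverse participation ratio of every eigenstate is at least $\exp(c\Delta^2L)$. Both theorems hold in any basis chosen independently of the disorder. We then discuss their consequences for a quantum quench.
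\end{abstract}

\maketitle

\section{Introduction}

How an isolated quantum system forgets its initial state is a basic question of statistical mechanics. The eigenstate thermalization hypothesis traces this loss of memory to the structure of individual eigenstates~\cite{eth}. Experiments with one-dimensional gases showed that it can fail close to an integrable point~\cite{kinoshita}, and so drew attention to the fate of eigenstates when integrability is weakly broken.

Building on the theory of quasi-particle relaxation in quantum dots~\cite{agkl}, Canovi, Rossini, Fazio, Santoro and Silva~\cite{canovi} described this as a localization problem on a lattice whose sites are the eigenstates of the integrable model. They conjectured that thermalization after a quench is tied to delocalization on this lattice. In XXZ chains of up to 16 spins they found a localized regime at small perturbation strength $\Delta$, followed by a delocalized one. They left open whether the localized regime extends up to some $\Delta^*>0$ in the thermodynamic limit.

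Later numerical studies and resonance-counting arguments indicate that it does not~\cite{santos,neuenhahn,pandey,leblond,bulchandani}. Recent studies of eigenvectors in the integrable basis are also numerical~\cite{recent}. Rigorous bounds are known for the related problem of spreading a given state over energy eigenstates. They are polynomial in $L$ for states with decaying correlations~\cite{farrelly}. They are exponential for Haar-random product states~\cite{huang}, and when the two families of states are assumed to differ extensively in entanglement~\cite{wilming,nanda}. Bethe states need not satisfy any of these assumptions. To our knowledge, it has not been proved that disorder spreads the eigenstates of an interacting integrable chain over exponentially many unperturbed states.

Here we give such a proof for the three disordered models of Ref.~\cite{canovi}. It covers every anisotropy and individual eigenstates, and it shows that $\Delta^*=0$ as far as localization is concerned. We do not prove thermalization. In Sec.~\ref{sec:idea} we explain how time evolution constrains localization, and in Sec.~\ref{sec:model} we introduce the models. Section~\ref{sec:eig} states the theorems and develops the static estimates. Section~\ref{sec:dyn} treats the dynamics and completes the proof. Our conclusions are in Sec.~\ref{sec:summary}.

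\section{Many-body delocalization and time evolution}\label{sec:idea}

Let $\mathcal B=\{\ket n\}$ be an orthonormal eigenbasis of the integrable Hamiltonian, that is, the set of sites of quasi-particle space. For a normalized state $\alpha$ we define
\begin{equation}
W_\alpha(N)=\max_{S\subset\mathcal B,\ |S|\le N}\ \sum_{n\in S}|\ov n\alpha|^2 .
\end{equation}
A state is localized if a bounded number of sites carries most of its weight. We want to show that $W_\alpha(N)$ is small even for exponentially large $N$.

Perturbation theory is of little help, because its denominators are exponentially small. We use instead that an eigenstate does not move under $U(t)=e^{-i\Ham t}$. If the evolution carries a subspace away from itself at several different times, an eigenstate cannot have much weight there.

\begin{lemma}\label{lem:rec}
Let $U$ be unitary, $\|B\|\le1$, and $\|BU^iB^\dagger\|\le\eta$ for $i=1,\dots,M-1$. Then $\|B\alpha\|^2\le\eta+1/M$ for every normalized eigenvector $\alpha$ of $U$.
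\end{lemma}

\begin{proof}
Let $T$ be the column of operators $BU^i$, $i=0,\dots,M-1$. The blocks of $TT^\dagger$ are $BU^{i-i'}B^\dagger$, so $\|T\|^2\le1+(M-1)\eta$. On the other hand, $\|T\alpha\|^2=M\|B\alpha\|^2$.
\end{proof}

This kind of uncertainty principle goes back to Ref.~\cite{uncertainty}. Anantharaman and Nonnenmacher combined it with time evolution to delocalize eigenfunctions of chaotic systems~\cite{an}.

The set $S$ may depend on the disorder, so we need all $4^L$ amplitudes $\me m{U(t)}n$ to be exponentially small at once. Each must then fail to be small with probability well below $4^{-L}$, however weak the disorder. Most of our work goes into this estimate. It uses no property of the Bethe states.

\section{The Models}\label{sec:model}

We write $\sigma_j=\sigma^z_j$ and $K_j=\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}$. The integrable Hamiltonian is the open XXZ chain
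\begin{equation}
\Ham_0=\sum_{j=1}^{L-1}\left(K_j+J_z\sigma_j\sigma_{j+1}\right).
\end{equation}
The disordered models of Ref.~\cite{canovi} are
\begin{equation}
\Ham=\Ham_0+\Delta\sum_jh_jO_j,\qquad
O_j=\begin{cases}\sigma_j&(I)\\ \sigma_j\sigma_{j+1}&(II)\\ \sigma_j\sigma_{j+2}&(III)\end{cases}
\end{equation}
where the $h_j$ are independent and uniform on $[-1,1]$. We also consider generic disorder,
\begin{equation}
\Ham=\Ham_0+\Delta\sum_P\chi_PP .\qquad (G)
\end{equation}
Here $P$ runs over the three Pauli matrices of each site and the nine Pauli products of each bond, and the $\chi_P$ are independent standard Gaussians.

Throughout, $\Lambda\ge1$ is fixed, $|J_z|\le\Lambda$ and $0<\Delta\le\Lambda$. We work in the full Hilbert space, so every magnetization sector is included. From now on $\mathcal B$ is {\it any} orthonormal basis that does not depend on the disorder. In particular, it does not matter how the degeneracies of $\Ham_0$ are resolved. The letters $c,C$ denote positive constants independent of $L$, $\Delta$, $J_z$ and $\mathcal B$, whose values may change from line to line.

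\section{Properties of the eigenstates}\label{sec:eig}

\subsection{Inverse participation ratio}

With $p_n=|\ov n\alpha|^2$, the inverse participation ratio (IPR) and the participation entropy are
\begin{equation}
\xi_\alpha=\Big(\sum_np_n^2\Big)^{-1},\qquad S_\alpha=-\sum_np_n\ln p_n .
\end{equation}
In Ref.~\cite{canovi} localization is identified with $\xi_\alpha=O(1)$. At most $N$ of the $p_n$ can exceed $1/N$. Hence, for $N\ge1$,
\begin{equation}\label{eq:conseq}
W_\alpha(N)\le\eta\ \Longrightarrow\ \xi_\alpha\ge1/\eta,\quad S_\alpha\ge(1-\eta)\ln N .
\end{equation}

\subsubsection{Results for the IPR and the support}

\begin{theorem}\label{thm:main}
Fix $\eta,\epsilon,\gamma\in(0,1)$. There are $c,C>0$, depending only on these numbers and on $\Lambda$, with the following property. In each of the models $(I)$--$(III)$, if $\Delta^{2+\gamma}L\ge C$, then with probability at least $1-e^{-cL}$ the bound
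\begin{equation}\label{eq:main}
W_\alpha\big(\exp[c\,\Delta^{2+\gamma}L]\big)\le\eta
\end{equation}
holds simultaneously for
\begin{itemize}
\item[(a)] every normalized eigenvector whose energy satisfies $|E_\alpha/L-J_z|\ge\epsilon$;
\item[(b)] all but at most $e^{\epsilon L}$ vectors of any orthonormal eigenbasis of $\Ham$.
\end{itemize}
\end{theorem}

By Eq.~\eqref{eq:conseq}, at any fixed $\Delta>0$ these eigenstates have extensive participation entropy, and their IPR diverges uniformly as $L\to\infty$. Some exception at energy density $J_z$ is unavoidable, since the fully polarized states are eigenstates for every $h$.

If $\Delta=L^{-a}$, the theorem applies whenever $a<1/2$. This range is optimal.

\begin{proposition}\label{prop:sharp}
In model $(I)$ with $J_z=0$ and $L$ even, suppose that $\Delta\sqrt L\,\ln^2L\to0$. Then the squared overlap of the ground states of $\Ham$ and $\Ham_0$ tends to one in probability.
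\end{proposition}

This ground state has $E/L\to-4/\pi$, so it belongs to class (a). The exponent $2$ in Eq.~\eqref{eq:main} therefore cannot be lowered. Typical states in the middle of the spectrum are expected to delocalize at still smaller $\Delta$~\cite{bulchandani}.

For generic disorder there are no exceptional states, and the IPR itself is exponentially large.

\begin{theorem}\label{thm:gen}
There is $c>0$, depending only on $\Lambda$, such that in model $(G)$, with probability at least $1-e^{-2L}$, all normalized eigenvectors $\alpha$ and all $n\in\mathcal B$ satisfy $|\ov n\alpha|^2\le e^{-c\Delta^2L}$. In particular, $\xi_\alpha\ge e^{c\Delta^2L}$.
\end{theorem}

\subsection{Random local rotations}

Both theorems rest on an estimate for the overlap of two arbitrary, possibly highly entangled, vectors after small random local rotations. Its essential feature is that the rate $A$ below can be made as large as we wish.

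Consider $r$ disjoint groups of spins, which we call cells. On cell $j$ let $X_j,Y_j$ be Hermitian operators of norm at most one, and let $a_j$ be a projector. Assume that, for some $\mu,\kappa\in(0,1]$,
\begin{equation}\label{eq:noncomm}
[X_j,Y_j]^\dagger[X_j,Y_j]\ge\mu\,(a_j-\kappa/4).
\end{equation}
Thus $a_j$ marks states on which the two generators fail to commute. Put
\[
R(u)=\prod_{j=1}^r\exp[-i(u_j^1X_j+u_j^2Y_j)] .
\]

\begin{lemma}\label{lem:rot}
Let $u$ be uniform on $[-s,s]^{2r}$ with $s\le1/3$. Let $A\ge4$, and let $k\ge e^{50A/\kappa}/(\mu s^2)$ be an integer. Set $\lambda=2A/(\kappa k)\le1$ and $F=\prod_jF_j$, with $F_j=e^{\lambda(a_j-\kappa)}$. Then, for all vectors $\psi',\psi$,
\begin{equation}\label{eq:rot}
\E\,|\me{\psi'}{R(u)}\psi|^{2k}\le e^{-Ar}\,\|\psi'\|^{2k}\,\|F^{-1}\psi\|^{2k}.
\end{equation}
\end{lemma}

The proof combines Esseen's smoothing method~\cite{esseen} with the fact that measuring independent copies separately keeps them independent. The latter also underlies multiplicativity results for separable measurements~\cite{harrow}.

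\begin{proof}
{\it Reduction to a positive sum.} Write $u_j=\rho_j(\cos\varphi_j,\sin\varphi_j)$ with $\varphi_j\in[0,\pi)$ and $|\rho_j|\le\sqrt2s$. The density of $(\rho_j,\varphi_j)$ is at most $\sqrt2/(4s)$. This is at most $7$ times the density of an independent pair in which $\varphi_j$ is uniform and $\rho_j$ has the triangular law $f(\rho)=(1-|\rho|/3s)_+/(3s)$. We pass to this law at the cost of a factor $7^r$. Its characteristic function is the square of a sinc, so $0\le\hat f\le1$.

Let $P_j(z_j)$ be the spectral projectors of $Z_j=X_j\cos\varphi_j+Y_j\sin\varphi_j$, and let $p_\psi(z)=\|\prod_jP_j(z_j)\psi\|^2$. Then
\[
\me{\psi'}R\psi=\sum_zw(z)e^{-i\rho\cdot z},\qquad |w|\le\sqrt{p_{\psi'}p_\psi}.
\]
Expand the $2k$-th power of the modulus, average over $\rho$, and use the Cauchy--Schwarz inequality and $\hat f\le1$. The left side of Eq.~\eqref{eq:rot} is then at most $7^r\|\psi'\|^{2k}\Phi^{1/2}$, where
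\[
\Phi=\E_\varphi\sum_{z^1,\dots,z^{2k}}\ \prod_{i=1}^{2k}p_\psi(z^i)\prod_{j=1}^r\hat f\Big(\sum_i\pm z^i_j\Big).
\]
The sign is $+$ for $i\le k$ and $-$ otherwise. All terms are nonnegative.

{\it One cell.} Drop the index $j$. We claim that, for all positive operators $\omega_1,\dots,\omega_{2k}$ on the cell,
\begin{multline}\label{eq:onecell}
\E_\varphi\sum_{z^1,\dots,z^{2k}}\prod_i\Tr[P(z^i)F\omega_iF]\ \hat f\Big(\sum_i\pm z^i\Big)\\
\le e^{-2A-4}\prod_i\Tr\omega_i .
\end{multline}
We may take $\Tr\omega_i=1$. Let $\tilde\omega_i$ be $F\omega_iF$ normalized to unit trace, and let $\bar a$ be the mean of $\Tr\tilde\omega_ia$ over $i$. Jensen's inequality gives
\[
\Tr F\omega_iF=(\Tr\tilde\omega_iF^{-2})^{-1}\le e^{2\lambda(\Tr\tilde\omega_ia-\kappa)} .
\]
The left side of Eq.~\eqref{eq:onecell} is therefore at most $e^{8A(\bar a-\kappa)/\kappa}I$, with
\[
I=\E_{\varphi,\rho}\prod_i|\Tr\tilde\omega_ie^{-i\rho Z}|\le1 .
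\]
If $\bar a\le\kappa/2$, this bound is at most $e^{-4A}$, and the claim follows.

Suppose that $\bar a>\kappa/2$. Subtracting the expectation values from $X$ and $Y$ shows that, in any state,
\[
\langle[X,Y]^\dagger[X,Y]\rangle\le8(\Var X+\Var Y).
\]
By Eq.~\eqref{eq:noncomm}, $\sum_i(\Var_iX+\Var_iY)\ge\mu\kappa k/16$, where $\Var_i$ refers to $\tilde\omega_i$. The function $\mathcal V(\varphi)=\sum_i\Var_iZ$ is a nonnegative quadratic form in $(\cos\varphi,\sin\varphi)$ whose trace is this sum. Hence, for some $\varphi_0$,
\[
\mathcal V(\varphi)\ge\frac{\mu\kappa k}{32}\cos^2(\varphi-\varphi_0).
\]
Eigenvalues of $\rho Z$ differ by less than $\pi$, and $\cos y\le1-2y^2/\pi^2$ on $[-\pi,\pi]$. This gives $|\Tr\tilde\omega_ie^{-i\rho Z}|\le e^{-\rho^2\Var_iZ/5}$. Next,
\[
\E_\rho\, e^{-\rho^2\mathcal V/5}\le\min\Big\{1,\sqrt{\frac{5\pi}{9s^2\mathcal V}}\Big\}\le\Big(\frac{5\pi}{9s^2\mathcal V}\Big)^{1/4},
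\]
and $\E_\varphi|\cos(\varphi-\varphi_0)|^{-1/2}\le2$. Thus $I\le6(s^2\mu\kappa k)^{-1/4}$, and
\[
e^{8A/\kappa}I\le6\kappa^{-1/4}e^{-9A/(2\kappa)}\le e^{-2A-4}.
\]
This proves Eq.~\eqref{eq:onecell}.

{\it Iteration.} Put $\psi_0=F^{-1}\psi$, so that $p_\psi(z)=\|\prod_jP_j(z_j)F_j\psi_0\|^2$. In $\Phi$, fix the angles and outcomes of the cells $j<r$. Apply Eq.~\eqref{eq:onecell} to cell $r$, taking for $\omega_i$ the unnormalized reduced density matrix of $\prod_{j<r}P_j(z^i_j)F_j\psi_0$. What remains is $e^{-2A-4}$ times the same expression with $r-1$ cells. Therefore $\Phi\le e^{-(2A+4)r}\|\psi_0\|^{4k}$. Since $7<e^2$, Eq.~\eqref{eq:rot} follows.
\end{proof}

\subsubsection{Results for generic disorder}

In model $(G)$ a small rotation can be absorbed into the random couplings, as in arguments of Mermin--Wagner type~\cite{pfister}.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The spectrum is almost surely simple. Indeed, its discriminant is a polynomial in $\chi$ that does not vanish when $\Ham=\sum_j2^j\sigma_j$.

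Use Lemma~\ref{lem:rot} with single sites as cells, $X=\sigma^x$, $Y=\sigma^y$, $a_j=1$ and $\mu=\kappa=1$, so that $F=1$. Take $s=\Delta/(3\Lambda)$, $A=40$ and $k=\lceil e^{2000}/s^2\rceil$. Let $\mathcal A$ be the set of Hamiltonians having an eigenvector $\alpha$ with $|\ov n\alpha|>e^{-L/k}$ for some $n\in\mathcal B$. For a fixed $\Ham$ with simple spectrum, Markov's inequality and a union bound over the pairs $(\alpha,n)$ give
\begin{equation}\label{eq:rotH}
\Prob_u\big(R^\dagger\Ham R\in\mathcal A\big)\le4^Le^{2L}e^{-40L}.
\end{equation}

Now fix $u$. Conjugation by $R$ acts orthogonally on the span of the operators $P$, so it preserves the law of $\sum_P\chi_PP$. It changes each bond term of $\Ham_0$ by at most $2\cdot3\Lambda\cdot2\sqrt2s=4\sqrt2\Delta$ in norm, within the span of that bond's nine Pauli products. Hence $R^\dagger\Ham R$ has the law of $\Ham$ with $\chi$ shifted by a vector $b$ with $|b|^2\le32L$.

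The likelihood ratio of this Gaussian shift has second moment $e^{|b|^2}$. By the Cauchy--Schwarz inequality,
\[
\Prob_\chi(\Ham\in\mathcal A)^2\le e^{32L}\,\Prob_\chi(R^\dagger\Ham R\in\mathcal A).
\]
Averaging over $u$ and using Eq.~\eqref{eq:rotH}, we obtain $\Prob(\Ham\in\mathcal A)\le e^{-2L}$. Finally, $1/k\ge c\Delta^2$.
\end{proof}

\subsection{Frozen configurations}

Models $(I)$--$(III)$ have no such invariance, and the rotations will have to come from the dynamics. We shall find that their generators fail to commute where $\sigma_p\ne\sigma_{p+2}$. We call such a position a defect, and define
\[
d_p=\frac{1-\sigma_p\sigma_{p+2}}2,\quad D=\sum_{p=1}^{L-2}d_p,\quad\Pi=\mathbf 1\{D\ge2\kappa L\}.
\]
A configuration with few defects consists of long ferromagnetic and N\'eel domains. Eigenstates have little weight on these configurations.

\begin{lemma}\label{lem:frozen}
Given $\eta,\epsilon\in(0,1)$, there are $\kappa\in(0,1)$ and $c>0$ such that, for all large $L$ and with probability at least $1-e^{-cL}$, we have $\|(1-\Pi)\alpha\|^2\le\eta$ for the eigenvectors in (a) and for all but $e^{\epsilon L}$ vectors of any orthonormal eigenbasis.
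\end{lemma}

\begin{proof}
Let $\nu=\sum_j(1-\sigma_j\sigma_{j+1})/2$ count antiparallel bonds. For a small $\beta>0$, set $Q_F=\mathbf 1\{\nu<\beta L\}$ and $Q_N=(1-\Pi)(1-Q_F)$. Then $1-\Pi\le Q_F+Q_N$. We shall use the Schur test: the norm of a matrix is at most the geometric mean of its largest absolute row sum and its largest absolute column sum.

{\it Ferromagnetic domains.} The rank of $Q_F$ is at most $2e^{bL}$, where $b$ is the binary entropy of $\beta$. By Hoeffding's inequality, with probability at least $1-4e^{-bL}$ we have $|\sum_jh_jO_j|\le2\sqrt b\,L$ on all these configurations. A hop requires an antiparallel bond and changes $\nu$ by at most two, so the Schur test gives $\|\sum_jK_jQ_F\|\le2\beta L+4$. Altogether,
\[
\|(\Ham-J_zL)Q_F\|\le C\big[(\beta+\sqrt b)L+1\big].
\]
For an eigenvector, $(E_\alpha-J_zL)Q_F\alpha=Q_F(\Ham-J_zL)\alpha$. If $\beta$ is small and $L$ large, we get $\|Q_F\alpha\|^2\le\eta/2$ in case (a). In an orthonormal basis, at most $4e^{bL}/\eta$ vectors violate this bound, which is less than $e^{\epsilon L}$ for small $\beta$ and large $L$. We fix such a $\beta$.

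{\it N\'eel domains.} Let a prime denote the map $i[\Ham,\cdot\,]$. The operators $d_p'$ and $d_p''$ act within $[p-3,p+5]$. Call a configuration regular at $p$ if it has period two on $[p-5,p+7]$. Two such configurations that agree outside $[p-3,p+5]$ are equal. So only diagonal elements of $d_p'$ and $d_p''$ can connect regular configurations.

On a regular configuration $\sigma$ we have $d_p\ket\sigma=0$. Thus
\[
\me\sigma{d_p'}\sigma=0,\qquad\me\sigma{d_p''}\sigma=2\|d_p\Ham\ket\sigma\|^2 .
\]
The last expression vanishes in a ferromagnetic domain. It equals $32$ in a N\'eel domain, where four hops, each of amplitude $2$, create a defect at $p$.

Let $B$ be either $D'$ or $D''-32\nu$. Up to boundary terms of norm $O(1)$, $B$ is a sum of bounded local terms $B_p$ that have no matrix elements between configurations regular at $p$. Split the elements $\me{\tilde\sigma}{B_p}\sigma$ with $D(\sigma)<2\kappa L$ into two groups, and assume $\kappa L\ge1$.
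\begin{itemize}
\item If $\sigma$ is irregular at $p$, the column sums are at most $C\kappa L$ and the row sums at most $CL$.
\item Otherwise $\tilde\sigma$ is irregular at $p$. It has at most $2\kappa L+C$ defects, so the same bounds hold with rows and columns exchanged.
\end{itemize}
Hence $\|B(1-\Pi)\|\le C\sqrt\kappa\,L$.

Since $\|D'''\|\le CL$, Taylor's formula gives, for $0<\tau\le1$,
\[
\big\|[U(\tau)^\dagger DU(\tau)-16\tau^2\nu]Q_N\big\|\le C(\sqrt\kappa+\tau^3)L .
\]
Multiply on the left by $Q_NU(\tau)$. Using $\|Q_ND\|\le2\kappa L$, and $\nu\ge\beta L$ on the range of $Q_N$, we find
\[
\|Q_NU(\tau)Q_N\|\le\frac{C(\sqrt\kappa+\tau^3)}{\beta\tau^2}.
\]
Take $M=\lceil4/\eta\rceil$. Choose first $\tau_0$ and then $\kappa$ so small that the right side is at most $\eta/4$ for $\tau=\tau_0,2\tau_0,\dots,M\tau_0\le1$. Lemma~\ref{lem:rec} then gives $\|Q_N\alpha\|^2\le\eta/2$ for every eigenvector.
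\end{proof}

\subsection{The Fermi sea below threshold}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
After a Jordan--Wigner transformation, $\Ham_0$ and $\Ham$ have one-body matrices $T$ and $T+v$, with $v=2\Delta\,{\rm diag}(h)$. The eigenvalues of $T$ are $\varepsilon_a=4\cos[\pi a/(L+1)]$. They satisfy $|\varepsilon_a|\ge1/L$, and the eigenfunctions have squared amplitudes at most $2/(L+1)$. The diagonal elements of $|T|^{-1}$ are therefore at most $C\ln L$. For $B=|T|^{-1/2}v|T|^{-1/2}$, independence of the $h_j$ gives
\[
\E\|B\|_2^2\le C\Delta^2L\ln^2L ,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Suppose that $\|B\|_2\le1/2$, and let $Z={\rm sgn}\,T-iy/|T|$ for real $y$. Then $\|Z^{-1}\|\le1$, the matrix $T+v-iy$ is invertible, and
\begin{multline*}
(T-iy)^{-1}-(T+v-iy)^{-1}\\
=|T|^{-1/2}Z^{-1}(1+BZ^{-1})^{-1}BZ^{-1}|T|^{-1/2}.
\end{multline*}
The Hilbert--Schmidt norm of this difference is at most
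\[
2\|B\|_2\max_a\frac{|\varepsilon_a|}{\varepsilon_a^2+y^2}\le2\|B\|_2\min\Big\{L,\frac1{|y|},\frac4{y^2}\Big\}.
\]
Its integral over $y$ is $2\pi(p-p_0)$, where $p$ and $p_0$ are the negative spectral projectors of $T+v$ and $T$. So $\|p-p_0\|_2\le C\|B\|_2\ln L$, which tends to zero in probability.

When this norm is below one, the two projectors have equal rank. In terms of their principal angles, the squared overlap of the Fermi seas is $\prod_i\cos^2\vartheta_i\ge1-\|p-p_0\|_2^2/2$.
\end{proof}

\section{Dynamics after the quench}\label{sec:dyn}

\subsection{Transition amplitudes}

We now establish the estimate announced in Sec.~\ref{sec:idea}, for models $(I)$--$(III)$.

\begin{proposition}\label{prop:amp}
Given $\kappa,\gamma\in(0,1)$, there is $t_0>0$ such that for each $t\in(0,t_0]$ there are $c,C>0$ with the following property. If $\Delta^{2+\gamma}L\ge C$, and $m,n$ are vectors of norm at most one that do not depend on the disorder, then
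\begin{equation}
\Prob\Big(|\me m{U(t)\Pi}n|>e^{-c\Delta^{2+\gamma}L}\Big)\le e^{-2L}.
\end{equation}
\end{proposition}

The idea is to compare two nearby realizations of the disorder. Evolving forward with one and backward with the other produces a product of small local rotations, up to errors that we control.

\begin{proof}
The integers $q\ge26$ and $k$, and the small number $s$, are fixed in Step 5. We put
\[
\ell=4q+7,\qquad\theta=\Delta s\le1,\qquad\tilde t=240\Lambda t .
\]
We assume $t\le1/576$, $\tilde t\le1/2$ and $\ell\le\kappa L/4$.

{\it Step 1: cells.} To a position $p$ attach the cell $[p-2q-2,p+2q+4]$, of length $\ell$. Discard the positions, at most $\ell$ in number, whose cell leaves the chain. Sort the others by their residue modulo $\ell$. Each class consists of $r$ disjoint cells, where $L/(2\ell)\le r\le L/\ell$.

A configuration with $D\ge2\kappa L$ has at least $\kappa r$ defects at the positions of some class. Hence $\Pi n$ is a sum of $\ell$ vectors $\psi$ of norm at most one, each supported on configurations with this property for one class.

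Fix a class and its vector $\psi$. Label the cells by $j$, and let $a_j=d_p$ for the corresponding position $p$. Then $\|F^{-1}\psi\|\le1$, with $F$ as in Lemma~\ref{lem:rot}. Let $O_j^1$ be the disorder operator whose rightmost site is $p$, and $O_j^2$ the one whose leftmost site is $p+2$. We collect their $2r$ coefficients in $y\in[-1,1]^{2r}$, condition on all other coefficients, and write $U_y$ for $U(t)$.

{\it Step 2: two nearby realizations.} Let $\zeta=e^{-r/k}$ and $\mathcal A=\{y:|\me m{U_y}\psi|\ge\zeta\}$. Divide $[-1,1]^{2r}$ into cubes of side $s$, with $2/s$ an integer. Suppose that $\mathcal A$ fills a fraction $b$ of one cube, and let $y,y'$ be independent and uniform in that cube.

For suitable phases $\phi(y)$, the vector $\E_y\mathbf 1_{\mathcal A}(y)e^{i\phi(y)}U_y\psi$ has overlap at least $b\zeta$ with $m$. Taking its squared norm and using H\"older's inequality,
\begin{align*}
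b^2\zeta^2&\le\E\,\mathbf 1_{\mathcal A}(y)\mathbf 1_{\mathcal A}(y')\,|\me\psi{U_{y'}^\dagger U_y}\psi|\\
&\le(b^2)^{1-1/2k}\big(\E|\me\psi{U_{y'}^\dagger U_y}\psi|^{2k}\big)^{1/2k}.
\end{align*}
Put $x=(y+y')/2$ and $u=y-y'$. Their joint density is at most $4^r$ times that of an independent pair with $x$ uniform in the cube and $u$ uniform in $[-s,s]^{2r}$. With $G=U_{x-u/2}^\dagger U_{x+u/2}$, we obtain
\begin{equation}\label{eq:b}
b^2\le e^{6r}\max_x\E_u|\me\psi G\psi|^{2k}.
\end{equation}
From now on $x$ is fixed, and $\Ham$ is the Hamiltonian at $y=x$.

{\it Step 3: factorization.} Let $V=\Delta\sum_j(u_j^1O_j^1+u_j^2O_j^2)$ and $V(\tau)=e^{i\tau\Ham}Ve^{-i\tau\Ham}$. Then $G=\Omega_-^\dagger\Omega_+$, where $\Omega_\pm$ is the propagator generated by $\pm V(\tau)/2$, evaluated at time $t$.

For an operator $B=\sum_Pb_P(u,\tau)P$ expanded in Pauli strings, define
\[
\|B\|_*=\sum_Pe^{|P|}\sup_{u,\tau}|b_P(u,\tau)| .
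\]
Here $|P|$ is the number of sites on which $P$ acts, $u\in[-s,s]^{2r}$ and $\tau\in[0,t]$. This norm is submultiplicative and invariant under taking adjoints.

We use the standard counting of nested commutators~\cite{br}. The terms of $\Ham$ touching a given site have total absolute coefficient at most $8\Lambda$. A commutator with one of them raises $|P|$ by at most one and extends the support by at most two sites. So the $i$-fold commutator of $\Ham$ with an operator $O=O_j^{1}$ or $O_j^2$ has $|P|\le i+2$ and total absolute coefficient at most $(16\Lambda)^i(i+1)!$. The order-$i$ Taylor term of $O(\tau)=e^{i\tau\Ham}Oe^{-i\tau\Ham}$ thus satisfies
\begin{equation}\label{eq:taylor}
\sum_Pe^{2|P|}\sup_\tau|b_P|\le55\,\tilde t^{\,i}.
\end{equation}

Let $\hat O(\tau)$ be the Taylor polynomial of degree $q$. It is Hermitian, acts within the cell, and has operator norm at most $2$. Write
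\[
V(\tau)=\sum_jv_j+V_{\rm rem},\qquad v_j=\Delta\big(u_j^1\hat O_j^1+u_j^2\hat O_j^2\big).
\]
By Eq.~\eqref{eq:taylor}, $\|v_j\|_*\le220\,\theta$. The remainder has norm at most $110\,r\theta\tilde t^{\,q}$, even with the stronger weight $e^{2|P|}$.

Let $\Omega_{j\pm}$ be the propagator generated by $\pm v_j/2$. Its Dyson series gives $\|\Omega_{j\pm}\|_*\le e^{1/2}$. A string $P$ meets at most $|P|$ cells, so conjugation by $\prod_j\Omega_{j\pm}$ multiplies its norm by at most $e^{|P|}$. Passing to a second interaction picture, we get
\[
\Omega_\pm=\Big(\prod_j\Omega_{j\pm}\Big)\mathcal E_\pm,\qquad\|\mathcal E_\pm\|_*\le e^{r\theta\tilde t^{\,q}} .
\]

Now let $\Theta_j=\int_0^tv_j\,d\tau$ and $B_j=\iint_{\tau>\tau'}v_j(\tau)v_j(\tau')$. To second order in $v_j$,
\[
\Omega_{j\pm}=1\mp\tfrac i2\Theta_j-\tfrac14B_j,\qquad B_j+B_j^\dagger=\Theta_j^2 .
\]
Hence $\Omega_{j-}^\dagger\Omega_{j+}$ agrees with $e^{-i\Theta_j}$ through second order. The series for $e^{i\Theta_j}\Omega_{j-}^\dagger\Omega_{j+}$ is dominated term by term by that of $e^{440\theta t}$, so
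\[
\|e^{i\Theta_j}\Omega_{j-}^\dagger\Omega_{j+}-1\|_*\le(440\,\theta t)^3\le\theta^3 .
\]
Collecting the factors gives
\begin{equation}\label{eq:factor}
\begin{gathered}
G=\mathcal E_-^\dagger R\,\mathcal E,\qquad R=\prod_je^{-i\Theta_j},\\
\|\mathcal E_-\|_*\|\mathcal E\|_*\le\exp[r(\theta^3+2\theta\tilde t^{\,q})].
\end{gathered}
\end{equation}

{\it Step 4: the generators do not commute.} We have $\Theta_j=2t\Delta(u_j^1X_j+u_j^2Y_j)$, where
\[
X_j=\frac1{2t}\int_0^t\hat O_j^1\,d\tau,\qquad Y_j=\frac1{2t}\int_0^t\hat O_j^2\,d\tau .
\]
These operators have norm at most one and do not depend on $u$. Drop the index $j$, and let a prime again denote $i[\Ham,\cdot\,]$.

Only the hopping contributes to $(O^1)'$ and $(O^2)'$. The first acts on sites $\le p+1$ and the second on sites $\ge p+1$. Thus $[(O^1)',O^2]=[O^1,(O^2)']=0$. Applying $i[\Ham,\cdot\,]$ to these identities gives
\[
[(O^1)'',O^2]=[O^1,(O^2)'']=-\Gamma,\quad\Gamma=[(O^1)',(O^2)'] .
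\]
Consequently $[\hat O^1(\tau),\hat O^2(\tau')]=-\frac12(\tau-\tau')^2\Gamma+O(t^3)$, and
\[
[X,Y]=-\frac{t^2}{48}\Gamma+O(t^3).
\]
By Eq.~\eqref{eq:taylor}, the error is uniform in $q$, $x$ and $L$.

Only the bonds $K_p$ and $K_{p+1}$ contribute to $\Gamma$. In models $(II)$ and $(III)$ there are two extra $\sigma^z$ factors outside $\{p,p+1,p+2\}$. Up to these factors,
\begin{align*}
\Gamma&=\big[\,i[K_p,\sigma_p]\,,\,i[K_{p+1},\sigma_{p+2}]\,\big]\\
&=8i\,\sigma_{p+1}\big(\sigma^x_p\sigma^y_{p+2}-\sigma^y_p\sigma^x_{p+2}\big).
\end{align*}
In all three models, then, $\Gamma^\dagger\Gamma=256\,d_p$. It follows that
\[
[X,Y]^\dagger[X,Y]\ge\frac{t^4}{18}\,d_p-Ct^6 .
\]
For $t_0$ small enough, Eq.~\eqref{eq:noncomm} holds with $\mu=t^4/18$.

We apply Lemma~\ref{lem:rot} with $2t\theta$ in place of $s$, and with
\[
A=20\ell,\quad\mathcal K=e^{1000\ell/\kappa},\quad k=\Big\lceil\frac{\mathcal K}{4\mu t^2\theta^2}\Big\rceil\le\frac{6\mathcal K}{t^6\theta^2}.
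\]
Expand $\mathcal E_-$ and $\mathcal E$ in Pauli strings. A string $P$ changes $\sum_ja_j$ by at most $|P|$, so $\|F^{-1}P\psi\|\le e^{|P|}$. Each term $\me{P'\psi}R{P\psi}$ therefore has $L^{2k}(u)$ norm at most $e^{-Ar/2k}e^{|P|}$. By Minkowski's inequality and Eq.~\eqref{eq:factor},
\[
\E_u|\me\psi G\psi|^{2k}\le e^{-(A-2)r},
\]
provided that
\begin{equation}\label{eq:cond}
k(\theta^3+2\theta\tilde t^{\,q})\le1 .
\end{equation}
Equation~\eqref{eq:b} then gives $b\le e^{-(A-8)r/2}\le e^{-3L}$ in every cube. Summing over the $\ell$ classes, we conclude that
\begin{equation}\label{eq:almost}
|\me m{U(t)\Pi}n|\le\ell\,e^{-L/(2\ell k)}
\end{equation}
except with probability $\ell e^{-3L}\le e^{-2L}$.

{\it Step 5: parameters.} Decrease $t_0$ so that, for $t\le t_0$,
\[
\tilde t\,e^{10^4/\kappa}\le\sqrt t,\qquad\frac{3\cdot10^4}{\kappa\ln(1/t)}\le\frac\gamma4 .
\]
Then choose
\[
q=26+\Big\lceil\frac{2\ln(\Lambda/\Delta)}{\ln(1/t)}\Big\rceil,\qquad\frac{t^6}{24\Lambda\mathcal K}\le s\le\frac{t^6}{12\Lambda\mathcal K},
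\]
with $2/s$ an integer. The upper bound on $s$ gives $k\theta^3\le1/2$. Since $\ell\le5q$, we have $\mathcal K^2\tilde t^{\,q}\le t^{q/2}$, and the lower bound on $s$ gives
\[
2k\theta\tilde t^{\,q}\le288\,\frac\Lambda\Delta\,t^{q/2-12}\le288\,t\le\frac12 .
\]
This verifies Eq.~\eqref{eq:cond}.

With constants that may depend on $t$, we also have $\ell\le C\Delta^{-\gamma/4}$ and $k\le C\mathcal K^3\Delta^{-2}\le C\Delta^{-2-\gamma/4}$. The logarithm of the right side of Eq.~\eqref{eq:almost} is thus at most
\[
-\Delta^{-\gamma/2}\big(c\,\Delta^{2+\gamma}L-C\big).
\]
When $\Delta^{2+\gamma}L$ exceeds a large enough constant, this is at most $-c'\Delta^{2+\gamma}L$ for some $c'>0$, and the assumption $\ell\le\kappa L/4$ holds as well.
\end{proof}

\subsection{Delocalization and loss of memory}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta'=\eta/6$ and $M=\lceil1/\eta'\rceil$. Take $\kappa$ from Lemma~\ref{lem:frozen}, applied with $\eta'$. Apply Proposition~\ref{prop:amp} at the times $t_i=it_0/M$, $1\le i<M$, to all pairs $(\Pi m,n)$ with $m,n\in\mathcal B$. Except with probability $M4^Le^{-2L}$, we have
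\[
|\me m{\Pi U(t_i)\Pi}n|\le e^{-c_1\Delta^{2+\gamma}L}
\]
for all $m$, $n$ and $i$, with some $c_1>0$.

On this event, let $S\subset\mathcal B$ be any set with $|S|\le\exp(c_1\Delta^{2+\gamma}L/2)$. Let $P_S$ project onto its span, and put $B=P_S\Pi$. The norm of a square matrix is at most its size times its largest entry. Hence
\[
\|BU(t_i)B^\dagger\|\le e^{-c_1\Delta^{2+\gamma}L/2}\le\eta'
\]
once the constant $C$ of the theorem is large. Lemma~\ref{lem:rec} gives $\|P_S\Pi\alpha\|^2\le2\eta'$ for every eigenvector. For the eigenvectors covered by Lemma~\ref{lem:frozen},
\[
\|P_S\alpha\|^2\le2\|P_S\Pi\alpha\|^2+2\|(1-\Pi)\alpha\|^2\le\eta .\qedhere
\]
\end{proof}

Consider now a quench to $\Ham$ from any state $\psi_0$. This state may depend on the disorder, as it does when the anisotropy is quenched from the ground state of another disordered Hamiltonian. Let $w$ be its weight on the energies with $|E/L-J_z|<\epsilon$. Decomposing $\psi_0$ over the eigenspaces of $\Ham$, we obtain on the event of Theorem~\ref{thm:main}
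\begin{equation}\label{eq:quench}
\lim_{T\to\infty}\frac1T\int_0^T\|P_SU(t)\psi_0\|^2\,dt\le\eta+w
\end{equation}
for every set $S$ of at most $\exp(c\Delta^{2+\gamma}L)$ quasi-particle configurations.

The weight $w$ is small in two standard cases. The first is a Bethe state whose energy density differs from $J_z$ by at least $2\epsilon$. The second is the N\'eel state, the limit of the quenches in Ref.~\cite{canovi}, when $|J_z|\ge\epsilon$. In both cases $\E\|(\Ham-E_0)\psi_0\|^2\le CL$, where $E_0=\me{\psi_0}{\Ham_0}{\psi_0}$. Chebyshev's inequality then gives $\E w\le C/L$. These states cannot remain confined to a small region of quasi-particle space.

Exponential spreading is not, however, sufficient for thermalization. Theorem~\ref{thm:main} includes model $(I)$ at $J_z=0$, which is an Anderson insulator without spin transport~\cite{xy}. A criterion for thermalization must therefore involve the growth rate of the support, as does the condition in Ref.~\cite{canovi} that an eigenstate fill the whole microcanonical shell.

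\section{Summary}\label{sec:summary}

We have shown that the XXZ chain with random fields or random $zz$ couplings has no phase that is localized in quasi-particle space. For every $\Delta>0$, all eigenstates away from the ferromagnetic energy density occupy exponentially many Bethe states. This holds down to $\Delta=L^{-1/2+o(1)}$, and the exponent is optimal for a statement about all such eigenstates. With generic nearest-neighbor disorder, every eigenstate has an exponentially large IPR.

These results settle the localization part of the question left open in Ref.~\cite{canovi}, but not the thermalization conjecture. We have not shown that eigenstates fill the microcanonical shell, and our constants are too small to be informative at numerically accessible sizes. In models $(I)$--$(III)$ the exponential bound concerns the support and the entropy, while the IPR is only shown to diverge. Finally, the proof needs extensively many random couplings, so the clean next-nearest-neighbor perturbation of Ref.~\cite{canovi} remains open.

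\end{document}
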